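\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\roo}{\varrho}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Su}{\mathcal{U}}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimm}{\overline{dim}_M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\por}{por}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spa}{span}

\begin{document}

\title[Large porosity in Carnot--Carath\'eodory spaces]
{Large porosity and dimension in Carnot--Carath\'eodory spaces}
\author{Claude}
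\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80; Secondary 28A78, 53C17.}
\keywords{Porosity, mean porosity, packing dimension, Carnot group,
sub-Riemannian manifold.}

\begin{abstract}
We show that in an equiregular Carnot--Carath\'eodory space of dimension
$Q$, and in particular in a Carnot group of any step, the largest possible
dimension of a porous set drops to $Q-1$ as the porosity tends to $1/2$.
The rate we obtain is optimal up to a power of an iterated logarithm. We
also treat mean porous sets and level sets of distance functions.
\end{abstract}

\maketitle

\section{Introduction}

Porosity measures the relative size of the holes of a set, and a basic task
is to turn this information into a bound for the dimension. For a subset $A$
of a metric space, $x\in A$, and $r>0$, let
\begin{align*}
\por(A,x,r)=\sup\{\roo\ge0 :\;&\text{there is $z$ such that }
  d(x,z)+\roo r\le r\\
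&\text{and }\dist(z,A)\ge\roo r\}.
\end{align*}
This number is at most $\tfrac12$. The set $A$ is \emph{$\roo$-porous} if
$\liminf_{r\downarrow0}\por(A,x,r)\ge\roo$ for all $x\in A$. It is
\emph{mean $(\roo,p)$-porous}, where $0<p\le1$, if
\[
\liminf_{n\to\infty}\tfrac1n\#\{1\le i\le n:\por(A,x,2^{-i})\ge\roo\}\ge p
\]
for all $x\in A$.

The study of porosity close to $\tfrac12$ begins with Mattila \cite{Ma88},
who deduced from a conical density theorem that the maximal Hausdorff
dimension of a $\roo$-porous set in $\R^n$ tends to $n-1$ as
$\roo\uparrow\tfrac12$. Salli \cite{Sa} found the correct rate: the packing
dimension of such a set satisfies
\begin{equation}\label{eq:salli}
\dimp A\le n-1+\frac{C}{\log(1/\eps)},\qquad \eps=1-2\roo .
\end{equation}
For mean $(\roo,p)$-porous sets the same holds with $n-p$ in place of $n-1$;
see Beliaev and Smirnov \cite{BS}, and \cite{BJJKRSS} for measures.

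In an Ahlfors $Q$-regular metric space, porous sets have dimension strictly
below $Q$, see \cite{JJKRRS}, but the drop by one in \eqref{eq:salli}
depends on the geometry of the space. Rajala \cite{Ra} proved
\eqref{eq:salli}, with $Q$ in place of $n$, in finite-dimensional normed
spaces and in Carnot groups of step two, and he gave examples of metric
spaces in which it fails. His method uses local maps to $\R^n$ and Euclidean
projections. For Carnot groups of higher step, to our knowledge, even the
analogue of Mattila's theorem has remained open.

In Theorem \ref{thm:main} we settle this problem for all Carnot groups, with
an arbitrary norm on the first layer, and more generally for equiregular
Carnot--Carath\'eodory spaces. If the step is $s$ and the Hausdorff dimension
is $Q$, then mean $(\roo,p)$-porous subsets of a given compact set satisfy
\begin{equation}\label{eq:main}
\dimp A\le Q-p+C\,\frac{(\log\log(1/\eps))^s}{\log(1/\eps)},
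\qquad \eps=1-2\roo .
\end{equation}
In every Carnot group the limit $Q-p$ is the correct one, and for $p=1$ the
error term cannot be smaller than $c/\log(1/\eps)$. We do not know whether
the iterated logarithm is needed. In step two it is not, by \cite{Ra}.

In $\R^n$, one reaches the center of a hole along a segment, and a cone
around this segment avoids the set. In our setting the center is reached
along a geodesic about which very little is known. We show that, nevertheless,
a straight horizontal line enters the hole, and that over $L$ consecutive
dyadic scales its direction has to be changed only
$O((\log L)^{s-1})$ times. For this we cut pieces out of a curve and repair
the endpoint by commutators, one layer at a time. That technique comes from
the regularity theory of geodesics: see Leonardi and Monti \cite{LM},
Hakavuori and Le Donne \cite{HL1,HL2}, and Monti, Pigati, and Vittone
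\cite{MPV}. The new ingredient, Proposition \ref{pro:surgery}, is a version
which is uniform over all curves, however degenerate, and which covers almost
all scales. It uses neither minimality of the curve nor strict convexity of
the norm.

In \S\ref{sec:level} we apply the result to level sets of distance functions
and discuss its sharpness. Some questions are collected in \S\ref{sec:op}.

We now fix the setting. Let $\|\cdot\|$ be a norm on $V=\R^m$, and let
$|\cdot|$ be a Euclidean norm with $|v|\le\|v\|\le\Lambda|v|$. A \emph{path}
is a Lipschitz map $\alpha\colon[0,T]\to V$ with $\alpha(0)=0$, and its length
is $\ell(\alpha)=\int\|\alpha'\|$. We write $\alpha\beta$ for concatenation,
$\bar\alpha$ for the reversed path, and $[v]$ for the segment from $0$ to $v$.
Restrictions of paths are translated so that they start at $0$.

Let $X_1,\ldots,X_m$ be smooth vector fields on a connected manifold $M$. We
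assume that they are \emph{equiregular of step $s$}: the dimension $n_i$ of
the span of their brackets of length at most $i$ is the same at all points,
and $s$ is the least integer with $n_s=\dim M$. Put $n_0=0$ and
$Q=\sum_i i(n_i-n_{i-1})$. The endpoint of the solution of
$y'=\sum_i\alpha_i'X_i(y)$ starting at $x$ is denoted by $x\alpha$, and
\[
d(x,y)=\inf\{\ell(\alpha):x\alpha=y\}.
\]
This includes all equiregular sub-Riemannian manifolds \cite[Chapter 3]{ABB}.
It also includes all Carnot groups, where the $X_i$ form a left-invariant
basis of the first layer. The Hausdorff dimension of $(M,d)$ is $Q$, see
\cite{Mi}. Closed balls are denoted by $B(x,r)$, and $N(F,\delta)$ is the
least number of such balls of radius $\delta$, centered in $F$, that cover
$F$. For the Hausdorff, packing, and upper Minkowski dimensions $\dimh$,
$\dimp$, and $\dimm$, see \cite{Ma95}.

\section{Dimension estimates for porous sets}

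We begin with statements about paths in $V$. Up to the end of the proof of
Proposition \ref{pro:surgery}, the letter $C$ denotes constants depending
only on $m$, $s$, and $\Lambda$.

The iterated integrals of a path $\alpha$ are
\[
S_i(\alpha)=\int_{t_1<\cdots<t_i}d\alpha(t_1)\otimes\cdots\otimes d\alpha(t_i)
\in V^{\otimes i}.
\]
In the Euclidean tensor norm, $|S_i(\alpha)|\le\ell(\alpha)^i$. Given
$1\le j\le s$, we regard the \emph{signature}
$S(\alpha)=1+S_1(\alpha)+\cdots+S_j(\alpha)$ as an element of the tensor
algebra truncated above degree $j$, and write $\alpha\sim_j\beta$ if
$S(\alpha)=S(\beta)$. The component of degree $i$ of an element $g$ is
denoted by $g_i$. For a subspace $U\subset V$, let $\LL_1(U)=U$ and let
$\LL_{i+1}(U)$ be the span of the commutators $[Z,e]$ with $Z\in\LL_i(U)$
and $e\in U$. Set $G_j(U)=\exp(\LL_1(U)\oplus\cdots\oplus\LL_j(U))$.

We use the following classical facts, see \cite[Chapter 7]{FV}. We have
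$S(\alpha\beta)=S(\alpha)S(\beta)$ and $S(\bar\alpha)=S(\alpha)^{-1}$. The
signatures of paths in $U$ form exactly the group $G_j(U)$. Moreover,
\begin{equation}\label{eq:chow}
\begin{split}
&\text{if $g\in G_j(U)$ and $|g_i|\le\delta^i$ for $1\le i\le j$, then}\\
&\text{$g=S(\sigma)$ for a path $\sigma$ in $U$ with $\ell(\sigma)\le C\delta$.}
\end{split}
\end{equation}
The constant does not depend on $U$, because an orthonormal basis identifies
$U$ with $\R^{\dim U}$.

Two elementary lemmas are needed.

\begin{lemma}\label{lem:close}
Let $\alpha$ and $\beta$ be paths on the same interval, of length at most
$r$, with $\sup|\alpha-\beta|\le\omega r$. Then
$|S_i(\alpha)-S_i(\beta)|\le C\omega r^i$ for $1\le i\le s$. The same holds
for $\bar\alpha$ and $\bar\beta$.
\end{lemma}

\begin{proof}
The case $i=1$ is clear. For $i\ge2$, with the integrands computed over
initial segments,
\[
S_i(\alpha)-S_i(\beta)=\int\bigl(S_{i-1}(\alpha)-S_{i-1}(\beta)\bigr)
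\otimes d\alpha+\int S_{i-1}(\beta)\otimes d(\alpha-\beta).
\]
Use induction in the first term and integrate by parts in the second. For
the last claim, note that $\sup|\bar\alpha-\bar\beta|\le2\omega r$.
\end{proof}

\begin{lemma}\label{lem:whitney}
Let $\kappa\ge1$, let $L\ge1$ be an integer, and let $\Sigma\subset\R$ have at
most $m$ points. Then $[0,L]$ can be divided into at most
$C\kappa(1+\log L)$ intervals $J$ with integer endpoints, each of which
satisfies $|J|=1$ or $\dist(J,\Sigma)\ge\kappa|J|$.
\end{lemma}

\begin{proof}
Take the maximal dyadic intervals $J\subset[0,L]$ of length at least one
which satisfy one of the two conditions. The dyadic parent of such a $J$
either is not contained in $[0,L]$ or has distance less than $2\kappa|J|$
from $\Sigma$. So there are at most $1+m(4\kappa+4)$ intervals of each length.
\end{proof}

Put $\eta=1/(4s)$, and let $n_*$ be the least integer with
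$2\Lambda n_*^{-1/2}\le\eta$. A \emph{surgery} $\Su$ on $[0,T]$ consists of a
division of $[0,T]$ into finitely many intervals, a choice of $n_*$ of them to
be discarded, and finitely many paths to be inserted at the division points,
$0$ and $T$ included. Applied to a path $\gamma$ on $[0,T]$, it produces a
path $\Su\gamma$: we concatenate, in order, the remaining pieces of $\gamma$
and the inserted paths. If the inserted paths lie in a subspace $W$, and $P$
is the orthogonal projection onto $W$, then
\begin{equation}\label{eq:surgery}
P(\Su\gamma)=\Su(P\gamma),\qquad
\sup|\Su\gamma-P(\Su\gamma)|\le(2n_*+1)\sup|\gamma-P\gamma|.
\end{equation}
Indeed, the component of $\Su\gamma$ orthogonal to $W$ is always a value of
$\gamma-P\gamma$ minus at most $n_*$ of its increments.

The next proposition says that an arbitrary path can be rerouted to begin
with a straight segment of size $t$, in such a way that the rest becomes
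shorter by a multiple of $t$.

\begin{proposition}\label{pro:surgery}
Let $1\le j\le s$, let $U\subset V$ be a subspace, let
$\gamma\colon[0,T]\to U$ be a path with $|\gamma'|\le1$, and let $L\ge1$ be an
integer. Then $[0,L]$ can be divided into at most $C(1+\log L)^{j-1}$
intervals with integer endpoints so that each interval $I$ with $|I|\ge2$ has
a vector $v\in U$, $|v|\le1$, with the following property. For every
$t=2^{-u}T$ with $u\in I$, there is a surgery $\Su$ such that
\begin{enumerate}
\item\label{it:1} the discarded intervals have total length at least $t/2$,
\item\label{it:2} the inserted paths lie in $U$ and have total length at most
$j\eta t$,
\item\label{it:3} $[tv]\,\Su\gamma\sim_j\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $j$, and first describe the idea. A surgery which
works in degree $j-1$ leaves an error in degree $j$. Inserting a short path
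and, later, its reverse changes the signature by a commutator with the
displacement of $\gamma$ in between. This repairs the error cheaply in the
directions in which $\gamma$ eventually travels far. In the directions in
which $\gamma$ hardly moves, the error is negligible anyway. There are at
most $m$ scales at which a direction passes from one kind to the other, and
Lemma \ref{lem:whitney} lets us stay away from them.

Let $j=1$. We take $I=[0,L]$ and $v=\gamma(T)/T$, and use Maurey's sampling
argument \cite{Pi}. Given $0<t\le T$, divide $[0,T]$ into
$n=\lceil n_*T/t\rceil\ge n_*$ equal intervals, and put $t'=n_*T/n$. Then
$tn_*/(n_*+1)\le t'\le t$. Choose $n_*$ distinct intervals uniformly at
random, and let $D$ be the sum of the increments of $\gamma$ over them. The
mean of $D$ is $t'v$, and the mean of $|D-t'v|^2$ is at most
$n_*(T/n)^2\le t^2/n_*$. So for some choice $|D-tv|\le2tn_*^{-1/2}$. Discard
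these intervals and insert $[D-tv]$ at $0$. Then
\eqref{it:1}--\eqref{it:3} hold.

Let now $j\ge2$, and suppose that the claim holds for $j-1$. Signatures are
truncated above degree $j$. For $i=1,\ldots,m+1$, choose successively
$p_i=\gamma(t_i)$ so that
\[
w_i=\dist\bigl(p_i,\spa\{p_1,\ldots,p_{i-1}\}\bigr)
\]
is as large as possible. Then $T\ge w_1\ge\cdots\ge w_{m+1}=0$. Apply Lemma
\ref{lem:whitney} to $\Sigma=\{\log_2(T/w_i):w_i>0\}$ with a large $\kappa$,
to be fixed at the end. Until then, the constants $C$ do not depend on
$\kappa$. It suffices to subdivide each of the resulting intervals
$J=[a,a+r]$ with $r\ge2$ into at most $C(1+\log L)^{j-2}$ intervals of the
required kind.

Put $T_0=2^{-a}T$ and $\omega=2^{-\kappa r}$. As
$\dist(J,\Sigma)\ge\kappa r$, each $w_i$ is either at least $T_0/\omega$ or at
most $\omega T_0$. Let $k\ge0$ be the number of those of the first kind, let
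$W=\spa\{p_1,\ldots,p_k\}$, and let $P$ be the orthogonal projection onto $W$.
Then
\begin{equation}\label{eq:thin}
\sup|\gamma-P\gamma|=w_{k+1}\le\omega T_0 .
\end{equation}

Let $\gamma_0=\gamma|_{[0,T_0]}$. Apply the induction hypothesis to the path
$P\gamma_0$ in $W$, with $r$ in place of $L$, and translate the resulting
division of $[0,r]$ by $a$. This is our subdivision of $J$. Consider one of
its intervals $I$ with $|I|\ge2$, its vector $v\in W$, and $t=2^{-u}T$ with
$u\in I$. Thus
\begin{equation}\label{eq:t}
2^{-r}T_0\le t\le T_0 .
\end{equation}
Let $\Su_0$ be the corresponding surgery on $[0,T_0]$, and put
$\alpha=[tv]\,\Su_0\gamma_0$. By \eqref{eq:surgery}, we have
$P\alpha\sim_{j-1}P\gamma_0$. The paths $\alpha$, $\gamma_0$, $P\alpha$, and
$P\gamma_0$ have length at most $CT_0$. Hence
\[
S(P\alpha)^{-1}S(P\gamma_0)=1+E,\qquad E\in\LL_j(W),\quad|E|\le CT_0^j .
\]
By \eqref{eq:surgery}, \eqref{eq:thin}, and Lemma \ref{lem:close}, the element
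$g=S(\alpha)^{-1}S(\gamma_0)\in G_j(U)$ satisfies
\begin{equation}\label{eq:g}
|(g-1-E)_i|\le C\omega T_0^i,\qquad 1\le i\le j .
\end{equation}

Next we express $E$ through later displacements of $\gamma$. If $k=0$, then
$E=0$, and the sums below are empty. Suppose that $k\ge1$. For $i\le k$ we
have $t_i\ge|p_i|\ge w_i>T_0$. Arrange $t_1,\ldots,t_k$ in increasing order
as $b_1<\cdots<b_k$, and put $b_0=T_0$ and $D_i=\gamma(b_i)-\gamma(b_{i-1})$.
We claim that every $e\in W$ can be written as
\begin{equation}\label{eq:span}
e=\sum_{i=1}^kc_i\,PD_i,\qquad|c_i|\le C\omega|e|/T_0 .
\end{equation}
Let $e_1,\ldots,e_k$ be the Gram--Schmidt orthonormalization of
$p_1,\ldots,p_k$. By the maximal choice of the points, the matrix
$(p_l\cdot e_i/w_i)$ is triangular, has ones on the diagonal, and has entries
of modulus at most one. The entries of its inverse are therefore at most
$2^m$ in modulus. So $e$ is a combination of $p_1,\ldots,p_k$ with
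coefficients at most $C|e|/w_k\le C\omega|e|/T_0$ in modulus. The same is then
true for the basis $\gamma(b_1),D_2,\ldots,D_k$ of $W$, whose partial sums are
the points $p_l$. Replacing $\gamma(b_1)$ by $PD_1$ changes the first basis
vector by at most $T_0$. If $\kappa$ is large, so that $C\omega$ is small,
this affects the bound only by a factor of two. This proves \eqref{eq:span}.

We may write $E=\sum_l[Y_l,e_l]$ with $Y_l\in\LL_{j-1}(W)$ and
$|Y_l|\le C|E|$. Using \eqref{eq:span} for each $e_l$, we obtain
\[
E=\sum_{i=1}^k[Z_i,PD_i],\qquad Z_i\in\LL_{j-1}(W),\quad
|Z_i|\le C\omega T_0^{j-1}.
\]
Put $E^*=\sum_{i=1}^k[Z_i,D_i]\in\LL_j(U)$. By \eqref{eq:thin}, we have
$|E^*-E|\le C\omega T_0^j$. The element $g(1-E^*)=g-E^*$ belongs to $G_j(U)$,
and by \eqref{eq:g} its component of degree $i\ge1$ has norm at most
$C\omega T_0^i$. According to \eqref{eq:chow}, there are paths
$\sigma_0,\ldots,\sigma_k$ in $U$ with
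\begin{equation}\label{eq:sigma}
\begin{gathered}
S(\sigma_0)=g(1-E^*),\qquad S(\sigma_i)=\exp Z_i\quad(1\le i\le k),\\
\ell(\sigma_i)\le C\omega^{1/j}T_0\quad(0\le i\le k).
\end{gathered}
\end{equation}

Let $\gamma_i=\gamma|_{[b_{i-1},b_i]}$ for $1\le i\le k$, and let
$\gamma_{k+1}$ be the remaining final part of $\gamma$. We extend $\Su_0$ to
a surgery $\Su$ on $[0,T]$ by further insertions, so that
\[
[tv]\,\Su\gamma=\alpha\,\sigma_0\,(\sigma_1\gamma_1\bar\sigma_1)\cdots
(\sigma_k\gamma_k\bar\sigma_k)\,\gamma_{k+1}.
\]
We have $S(\alpha\sigma_0)=S(\gamma_0)(1-E^*)$. Since $Z_i$ has degree $j-1$
and $2(j-1)+1>j$,
\[
S(\sigma_i\gamma_i\bar\sigma_i)=e^{Z_i}S(\gamma_i)e^{-Z_i}
=S(\gamma_i)+[Z_i,D_i]=S(\gamma_i)\bigl(1+[Z_i,D_i]\bigr).
\]
Elements of degree $j$ are central, and
$(1-E^*)\prod_i(1+[Z_i,D_i])=1$. This proves \eqref{it:3}. The discarded
intervals are those of $\Su_0$, so \eqref{it:1} holds. Finally, by
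\eqref{eq:sigma} and \eqref{eq:t}, the new insertions have total length at
most
\[
C\omega^{1/j}T_0\le C\,2^{r(1-\kappa/s)}t\le\eta t,
\]
once $\kappa$ is large in terms of $m$, $s$, and $\Lambda$. This gives
\eqref{it:2} and completes the induction.
\end{proof}

We now pass to $M$. Fix a compact set $K\subset M$ and a smooth positive
volume $\vol$. From now on the constants may also depend on $M$ and $K$.
There is $r_0>0$ such that the following holds for all $x$ in a neighbourhood
of $K$ and all $0<r\le r_0$. First, by the ball--box theorem \cite{NSW},
\begin{equation}\label{eq:regular}
C^{-1}r^Q\le\vol B(x,r)\le Cr^Q .
\end{equation}
In particular,
\begin{equation}\label{eq:trivial}
N(F,\delta)\le C(R/\delta)^Q
\end{equation}
if $F\subset K\cap B(x_0,R)$, $x_0\in K$, and $0<\delta\le R\le r_0/2$.
Second,
\begin{equation}\label{eq:taylor}
d(x\alpha,x\beta)\le Cr^{1+1/s}\qquad\text{if $\alpha\sim_s\beta$ and }
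\ell(\alpha),\ell(\beta)\le r .
\end{equation}
To see this, let $\varphi$ be a local coordinate function. Iterating the
fundamental theorem of calculus gives
\[
\varphi(x\alpha)=\varphi(x)+\sum_{i=1}^s\sum_{l_1,\ldots,l_i}
S_i(\alpha)^{l_1\cdots l_i}\,X_{l_1}\cdots X_{l_i}\varphi(x)+O(r^{s+1}).
\]
So the coordinates of $x\alpha$ and $x\beta$ differ by $O(r^{s+1})$. Locally,
$d$ is at most a constant times the Euclidean distance to the power $1/s$,
see \cite{NSW}, and \eqref{eq:taylor} follows.

The following lemma is our substitute for the fact that a Euclidean set which
avoids a cone lies on a Lipschitz graph.

\begin{lemma}\label{lem:count}
There are $\theta,r_1>0$ with the following property. Let
$0<\delta\le R\le r_1$, $x_0\in K$, $F\subset K\cap B(x_0,R)$, and $|v|\le1$.
Suppose that for each $x\in F$ there is $v_x\in V$ with $|v_x|\le1$ and
$|v_x-v|\le\theta$ such that
\[
\dist(x[tv_x],F)\ge t/8\qquad\text{for all }\delta\le t\le R .
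\]
Then $N(F,\delta)\le C(R/\delta)^{Q-1}$.
\end{lemma}

\begin{proof}
Let $O=\{y:\dist(y,F)<\theta\delta\}$, and let $y\in O$ and
$\delta\le t\le R$. Write $y=x\sigma$ with $x\in F$ and
$\ell(\sigma)<\theta t$. The paths $\alpha=[tv_x]$ and $\beta=\sigma[tv]$ have
length at most $Ct$ and can be parametrized so that
$\sup|\alpha-\beta|\le2\theta t$. By Lemma \ref{lem:close}, the component of
degree $i\ge1$ of $S(\alpha)^{-1}S(\beta)$ has norm at most $C\theta t^i$. By
\eqref{eq:chow}, there is a path $\tau$ with
$\ell(\tau)\le C\theta^{1/s}t$ and $\alpha\tau\sim_s\beta$. Thus
\eqref{eq:taylor} gives
\[
d(x[tv_x],y[tv])\le C\theta^{1/s}t+Ct^{1+1/s}\le t/16,
\]
provided that $\theta<1/16$ and $r_1$ are small enough. Consequently
$\dist(y[tv],F)\ge t/16>\theta\delta$.

The maps $\Phi_t(y)=y[tv]$ form the flow of the vector field $\sum_iv_iX_i$,
and we have shown that $\Phi_t(O)\cap O=\emptyset$ for $\delta\le t\le R$.
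Hence the sets $\Phi_{i\delta}(O)$, $0\le i\le R/\delta$, are pairwise
disjoint. They lie in $B(x_0,CR)$, and if $r_1$ is small, each of them has
volume at least $\vol(O)/2$. By \eqref{eq:regular},
$\vol(O)\le C\delta R^{Q-1}$. The open balls of radius $\theta\delta$ around
the points of a maximal $\delta$-separated subset of $F$ are disjoint and
contained in $O$. Another application of \eqref{eq:regular} finishes the
proof.
\end{proof}

Combining the lemma with Proposition \ref{pro:surgery}, we see that large
holes at a single scale lower the dimension by almost one at many scales.

\begin{proposition}\label{pro:cover}
For every integer $L\ge2$ there is $r(L)>0$ with the following property. If
$0<R\le r(L)$, $x_0\in K$, $F\subset K\cap B(x_0,R)$, and
$\por(F,x,4R)>\tfrac12-2^{-L-7}$ for all $x\in F$, then
\[
N(F,2^{-L}R)\le2^{C(\log L)^s}\,2^{L(Q-1)},
\]
where $C$ does not depend on $L$.
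\end{proposition}

\begin{proof}
Put $r=4R$ and $\xi=2^{-L-7}$. Given $x\in F$, choose $z$ with
$\dist(z,F)\ge(\tfrac12-\xi)r$ and $d(x,z)\le(\tfrac12+\xi)r$. Choose a path
$\gamma\colon[0,T]\to V$ with $\|\gamma'\|=1$, $x\gamma=z$, and
$T\le(\tfrac12+2\xi)r$. Then $T\ge\dist(z,F)\ge R$. Apply Proposition
\ref{pro:surgery} to $\gamma|_{[0,R]}$ with $j=s$ and $U=V$. We get a
division of $[0,L]$ into at most $q=C(1+\log L)^{s-1}$ intervals, and a vector
$v_{x,I}$ for each interval $I$ with $|I|\ge2$.

Let $t=2^{-u}R$ with $u\in I$, and let $\beta$ be the path
$\Su(\gamma|_{[0,R]})$ followed by $\gamma|_{[R,T]}$. Then
$[tv_{x,I}]\beta\sim_s\gamma$ and
\[
\ell(\beta)\le T-t/2+s\eta t=T-t/4 .
\]
If $r(L)$ is small, \eqref{eq:taylor} shows that the point
$x[tv_{x,I}]\beta$ is within $Cr^{1+1/s}\le\xi r$ of $z$. Therefore
\begin{equation}\label{eq:hole}
\dist(x[tv_{x,I}],F)\ge\dist(z,F)-\ell(\beta)-\xi r
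\ge t/4-4\xi r\ge t/8,
\end{equation}
because $4\xi r=2^{-L-3}R\le t/8$.

Fix a finite $\theta$-dense subset of the Euclidean unit ball of $V$, with
$\theta$ from Lemma \ref{lem:count}, and approximate each $v_{x,I}$ by one of
its elements. Sort the points of $F$ according to their division of $[0,L]$
and their list of approximating vectors. There are at most $(CL)^q$ classes.
Let $F'$ be one of them, and let $[a,b]$ be an interval of its division. For
all $y\in K$ we have
\[
N\bigl(F'\cap B(y,2^{-a}R),2^{-b}R\bigr)\le C\,2^{(b-a)(Q-1)}.
\]
This follows from \eqref{eq:hole} and Lemma \ref{lem:count} if $b-a\ge2$, and
from \eqref{eq:trivial} if $b-a=1$. Using these estimates one after another,
we get $N(F',2^{-L}R)\le C^q2^{L(Q-1)}$. Summing over the classes proves the
claim, since $q\log(CL)\le C(\log L)^s$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
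Let $M$ be an equiregular Carnot--Carath\'eodory space of step $s$ and
Hausdorff dimension $Q$, and let $K\subset M$ be compact. There is a constant
$C$, depending only on $M$ and $K$, such that the following holds. If
$0<\eps=1-2\roo\le2^{-20}$ and $A\subset K$ is mean $(\roo,p)$-porous, then
\[
\dimp A\le Q-p+C\,\frac{(\log\log(1/\eps))^s}{\log(1/\eps)} .
\]
If $A\subset K$ is $\roo$-porous, the same estimate holds with $p=1$.
\end{theorem}

\begin{proof}
Let $L$ be the largest integer with $2^{-L-7}>\tfrac12-\roo$. Then
$\tfrac12\log_2(1/\eps)\le L\le\log_2(1/\eps)$. Call an integer $i$
\emph{good for $x$} if $\por(A,x,2^{-i})>\tfrac12-2^{-L-7}$. Under either
assumption, the good integers of each $x\in A$ have lower density at least
$p$.

Fix $0<p'<p$ and an integer $i_0$ with $2^{-i_0}\le\min\{r(L),r_0\}$. Let $F$
consist of those $x\in A$ for which at least $p'n$ of the integers
$1,\ldots,n$ are good whenever $n\ge i_0$. These sets increase to $A$ as
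$i_0\to\infty$. By the countable stability of the packing dimension, it
suffices to prove that
\begin{equation}\label{eq:goal}
\dimm F\le Q-p'+C(\log L)^s/L .
\end{equation}

Let $n$ be large and $x\in F$. Among the good integers in $[i_0,n-L-2]$, let
$i_1$ be the smallest, and let $i_{l+1}$ be the smallest one that is at least
$i_l+L$. This produces a sequence $i_1<\cdots<i_q$. The intervals
$[i_l,i_l+L)$ are disjoint and contain all good integers of $[i_0,n-L-2]$, so
\[
p'n-i_0-L-2\le qL\le n .
\]
The number of possible sequences is at most
$\sum_{q\le n/L}\binom nq\le(eL)^{n/L}$.

Let $F'$ be the set of points of $F$ with a given sequence. Cover $F'$ by
balls of radius $2^{-i_0-2}$, whose number is bounded independently of $n$,
and refine the cover until the radius is $2^{-n}$. To pass from the radius
$2^{-i_l-2}$ to $2^{-i_l-2-L}$, use Proposition \ref{pro:cover}. It applies
because porosity does not decrease on passing to a subset. In the remaining
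ranges of radii, of which there are at most $q+1$, use \eqref{eq:trivial}.
We obtain
\[
N(F',2^{-n})\le c\,2^{Cq(\log L)^s}\,2^{Qn-qL}
\le c'\,2^{n(Q-p'+C(\log L)^s/L)},
\]
where $c$ and $c'$ do not depend on $n$ or on the sequence. Summing over the
sequences gives \eqref{eq:goal}.
\end{proof}

In a Carnot group, every set is covered by countably many left translates of
the closed unit ball. Hence the restriction to a compact set is unnecessary.

\begin{corollary}\label{cor:carnot}
In a Carnot group of step $s$ and Hausdorff dimension $Q$, with any norm on
the first layer, \eqref{eq:main} holds for all mean $(\roo,p)$-porous sets
with $0<\eps\le2^{-20}$. With $p=1$, it holds for all $\roo$-porous sets. The
constant depends only on the group and the norm.
\end{corollary}

\section{Level sets and sharpness}\label{sec:level}

Letting $\roo\uparrow\tfrac12$ in Theorem \ref{thm:main} shows that every
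$\tfrac12$-porous subset of $M$ has packing dimension at most $Q-1$. For
level sets of distance functions the porosity is uniform, and we get a bound
for the Minkowski dimension. Notice that no level is exceptional and that
nothing is assumed about the set $Z$.

\begin{theorem}\label{thm:level}
Let $Z\subset M$ be nonempty, let $h>0$, and put
$A=\{x\in M:\dist(x,Z)=h\}$. Then $\dimm(A\cap K)\le Q-1$ for every compact
$K\subset M$. In particular, this holds for the boundary of any union of open
balls of radius $h$.
\end{theorem}

\begin{proof}
Let $x\in A$, $0<r<h$, and $0<\roo<\tfrac12$. Join $x$ to $Z$ by a path of
length less than $h+(\tfrac12-\roo)r$, and let $z$ be the point reached after
length $r/2$. Then $d(x,z)\le r/2$ and $\dist(z,Z)<h-\roo r$, so that
$\dist(z,A)>\roo r$. Thus $\por(A,x,r)=\tfrac12$. For each $L\ge2$ we may
therefore apply Proposition \ref{pro:cover} at all the scales $2^{-iL}R$,
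$i\ge0$, where $R$ is small. This gives
\[
\dimm(A\cap K)\le Q-1+C(\log L)^s/L .
\]
Let $L\to\infty$. For the last claim, take $Z$ to be the set of centers.
\end{proof}

We turn to the sharpness of Theorem \ref{thm:main}. The examples are lifts of
the usual ones on the line, compare \cite{Sa,BS}.

\begin{proposition}\label{pro:sharp}
Let $G$ be a Carnot group of Hausdorff dimension $Q$.
\begin{enumerate}
\item For $0<\eps=1-2\roo<1$ there is a $\roo$-porous set $A\subset G$ with
$\dimh A\ge Q-1+\log2/\log(3/\eps)$.
\item For $0<p\le1$ there is a set $A\subset G$ with $\dimh A\ge Q-p$ which is
mean $(\roo,p)$-porous for every $\roo<\tfrac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $v\in V$ and a linear functional $f$ of norm one with
$\|v\|=f(v)=1$. Let $o$ be the identity of $G$. The formula
$\pi(o\alpha)=f(S_1(\alpha))$ defines a $1$-Lipschitz homomorphism
$\pi\colon G\to\R$, and $\pi(x[av])=\pi(x)+a$. Let $E\subset\R$ be compact and
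nonempty, and put $A=\pi^{-1}(E)$. Using the points $z=x[av]$ as centers of
holes, we see that
\[
\por(A,x,r)\ge\por(E,\pi(x),r).
\]
The kernel $H$ of $\pi$ is invariant under dilations, and the Haar measure of
$H\cap B(o,r)$ is a constant times $r^{Q-1}$. Transport this measure to the
cosets of $H$ by left translations, and integrate against a Frostman measure
on $E$. The mass distribution principle then gives
$\dimh A\ge Q-1+\dimh E$.

For (1), let $E$ be the middle-gap Cantor set with ratio $\lambda=\eps/3$,
whose dimension is $\log2/\log(1/\lambda)$. Suppose that
$(1-2\lambda)\lambda^{n-1}<r\le(1-2\lambda)\lambda^{n-2}$ with $n\ge2$. Each
point of $E$ is within $\lambda^n\le\eps r$ of an endpoint of a construction
interval of generation $n-1$. Beyond that endpoint there is a gap of length
at least $r$. So $E$ is $\roo$-porous.

For (2), divide the positive integers into consecutive blocks of lengths
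$1,2,3,\ldots$. Let $E$ consist of the numbers in $[0,1]$ having a binary
expansion whose digits vanish at the first $\lfloor pk\rfloor$ places of the
$k$th block, for every $k$. The free places have density $1-p$, so
$\dimh E=1-p$. If the digits $a+1,\ldots,b$ vanish, then
$E\subset2^{-a}\mathbb{Z}+[0,2^{-b}]$, and hence
$\por(E,x,2^{-i})\ge\tfrac12-2^{i-b}$ for all $x\in E$ and $a<i<b$. Thus $E$
is mean $(\roo,p)$-porous for every $\roo<\tfrac12$.
\end{proof}

Together with Corollary \ref{cor:carnot}, this shows that in every Carnot
group the supremum of the dimensions of $\roo$-porous sets tends to exactly
$Q-1$ as $\roo\uparrow\tfrac12$. For mean $(\roo,p)$-porous sets it tends to
exactly $Q-p$. Both statements hold for the Hausdorff and for the packing
dimension.

\section{Open problems}\label{sec:op}

Our results leave the following questions unanswered.

\begin{question}
Can the factor $(\log\log(1/\eps))^s$ be removed from \eqref{eq:main}? It
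comes from the number of intervals in Proposition \ref{pro:surgery} and from
the choice of their endpoints. Removing it would follow from a version of
Proposition \ref{pro:cover} with a constant in place of $2^{C(\log L)^s}$.
\end{question}

\begin{question}
Does Theorem \ref{thm:main} hold for mean porous measures? In $\R^n$ the
corresponding estimate is proved in \cite{BJJKRSS}.
\end{question}

\begin{question}
What is the right statement without equiregularity? Proposition
\ref{pro:surgery} and \eqref{eq:taylor} need only the bracket-generating
condition, but \eqref{eq:regular} fails near singular points.
\end{question}

\end{document}
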